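\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\so}{\mathfrak{so}(n,\Z)}
\newcommand{\TB}{\mathbb{TB}^{\mathrm{F1}}}
\newcommand{\TD}{\mathbb{TD}^{\frac12\textnormal{-geo}}}
\newcommand{\Fun}{C^\infty(\T^n,\T)}
\newcommand{\Cl}{\Omega^1_{\mathrm{cl}}(\T^n)}
\newcommand{\lw}[2]{{}^{#1}#2}
\newcommand{\low}[3]{\langle #1|#2|#3\rangle_{\mathrm{low}}}

\title{Non-geometric T-duals from fibrewise closed 1-forms}
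\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nikolaus and Waldorf on the existence
and uniqueness of half-geometric T-duals. The failure of a morphism to lift
along their left leg homomorphism is measured by a closed 1-form on the torus.
Since closed forms make up a vector space, existence and uniqueness both follow
from one partition of unity argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological T-duality concerns pairs $(E,\mathcal G)$, called T-backgrounds, in
which $E$ is a principal $\T^n$-bundle over a smooth manifold $X$ and
$\mathcal G$ is a bundle gerbe on $E$. Whether such a pair has a dual depends on
the position of the class of $\mathcal G$ in the Serre filtration
$F_3\subseteq F_2\subseteq F_1\subseteq\h^3(E,\Z)$. Bunke, Rumpf and Schick
\cite{BRS} showed that a dual exists exactly for the classes in $F_2$. For
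classes in $F_1$, that is, for gerbes which are trivial on each fibre, duals
exist in general only locally over $X$. Substitutes for the missing global dual
have been proposed in non-commutative geometry \cite{MR} and in string theory
\cite{Hull}.

Nikolaus and Waldorf \cite{NW} glue the local duals to an object that they call
a half-geometric T-duality correspondence. Their theory rests on a homomorphism
of Lie 2-groups, the left leg
\begin{equation*}
\ell:\TD\to\TB .
\end{equation*}
The first 2-group classifies half-geometric correspondences, and the second
classifies $F_1$ T-backgrounds. Their main theorem says that $\ell$ induces a
bijection in non-abelian cohomology (Theorem~\ref{th:main} below). The proof in
\cite[Section 4.3]{NW} solves five \v Cech coboundary problems in succession.
From the solutions it assembles formulas for the circle-valued parts of a cocycle
and of an equivalence, and the verification of these formulas takes two long
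calculations that are left to the reader.

The purpose of this article is to give a simpler proof, in which those formulas
need to be neither found nor verified. The homomorphism $\ell$ fails to be an
equivalence in two ways. On isomorphism classes of objects it has a kernel, the
dual torus $\R^n/\Z^n$. On automorphism groups it has a cokernel, the group
$\Fun/\T$ of circle-valued functions modulo constants. We treat the two together,
since they combine to a real vector space, that of closed 1-forms on the torus:
\begin{equation*}
0\longrightarrow\Fun/\T\xrightarrow{\ \dd\ }\Cl
\xrightarrow{\ \text{periods}\ }\R^n/\Z^n\longrightarrow 0 .
\end{equation*}
The proof then consists of three observations.
\begin{itemize}
\item A morphism $\ell g\to\ell g'$ has a \emph{defect} in $\Cl$. The defect
vanishes exactly if the morphism lifts along $\ell$, and it is compatible with
composition and multiplication (Lemma~\ref{lem:defect}).
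\item The defects of a non-abelian cocycle, or of an equivalence, therefore form
an abelian \v Cech cocycle. A partition of unity removes it
(Lemma~\ref{lem:cech}).
\item Since $\ell$ is faithful, the lifted morphisms satisfy all required
equations automatically (Lemma~\ref{lem:faithful}).
\end{itemize}
This argument gives surjectivity in \v Cech degree two and injectivity in degree
one.

Several ingredients come from earlier work. Bunke and Nikolaus \cite{BN} use the
logarithmic derivative, with values in fibrewise closed 1-forms, to study
fibrewise flat reductions of a gerbe, from which they construct T-duals in the
$F_2$ case. Taking periods in our \v Cech equations gives the equations by which
the dual torus coordinates are found in Steps~1 and~3 of \cite[Section 4.3]{NW}.
The partition of unity formula is classical \cite[\S 8]{BT}, and its twisted form
appears in Step~2 there. The overall pattern is the usual one for lifting
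problems in non-abelian cohomology, see for instance \cite{NWlift}. Our
contribution is the defect, and the reduction of the whole theorem to it.

Nikolaus and Waldorf point out that one could also compare classifying spaces,
as is done in \cite{BRS} for the $F_2$ case. Tellez-Dominguez \cite{Tel} regards
$\ell$ as a homotopy equivalence and constructs an analogue for Lie 3-groups; see
also \cite{GST}. That route needs, in addition, a theorem identifying non-abelian
cohomology with homotopy classes of maps, like that of Baez and Stevenson
\cite{BS}, in a form that covers smooth cocycles for non-strict,
infinite-dimensional 2-groups. The proof below needs no such theorem, and takes
only definitions from \cite{NW}.

Section~\ref{sec:setup} recalls these definitions and states the theorem, and
Section~\ref{sec:lifting} proves it. In Appendix~\ref{sec:app} we check that
$\ell$ is a homomorphism and acts on cocycles, as the statement of the theorem
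already presupposes.

\section{Half-geometric T-duality}
\label{sec:setup}

This section describes the two 2-groups and the left leg, with the semi-direct
products of \cite{NW} written out.

We fix $n\geq1$ and write $\T=\R/\Z$ additively. The scalar product of
$v,w\in\R^n$ is denoted by $vw$, and $\so$ is the additive group of
skew-symmetric integer matrices. For $B\in\so$ we put
$\low vBw:=\sum_{i>j}B_{ij}v_iw_j$, so that
\begin{equation}
\label{eq:skew}
\low vBw-\low wBv=v(Bw).
\end{equation}
The letter $c$ always stands for the variable in $\T^n$. A vector $a\in\R^n$ acts
on functions on $\T^n$ by $(\lw a\tau)(c):=\tau(c-a)$, and likewise on 1-forms. A
family of functions or forms on $\T^n$, parametrized by a manifold $U$, is smooth
if it is smooth on $U\times\T^n$.

\subsection{2-groups for backgrounds and correspondences}

Both 2-groups are smooth monoidal groupoids whose objects form a group, with a
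non-trivial associator $\lambda:(g_3g_2)g_1\to g_3(g_2g_1)$. In both, a morphism
is given by its source, its target and a \emph{label}, and composition adds
labels. In formulas for products, data with index $r$ belong to the factor with
index $r$.

\begin{definition}[{\cite[Section 2.3]{NW}}]
The objects of $\TB$ are the pairs $(a,B)\in\R^n\times\so$, and their product is
addition. There are morphisms $(a,B)\to(a+m,B)$ for $m\in\Z^n$, one for each
label $\tau\in\Fun$. The product $\gamma_2\cdot\gamma_1$ of two morphisms has the
label
\begin{equation}
\label{eq:prodTB}
\tau_2+\lw{a_2}{\tau_1}+(B_2m_1)(c-a_2)-\low{a_1}{B_2}{m_1},
\end{equation}
and the associator has the constant label $-\low{a_1}{B_3}{a_2}$.
\end{definition}

\begin{definition}[{\cite[Sections 4.1 and A.4]{NW}}]
The objects of $\TD$ are the triples $g=(a,\hat a,B)\in\R^n\times\R^n\times\so$,
with the product
\begin{equation}
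\label{eq:prodTD}
g_2g_1=(a_2+a_1,\ \hat a_2+\hat a_1+B_2a_1,\ B_2+B_1).
\end{equation}
There are morphisms $(a,\hat a,B)\to(a+m,\hat a+\hat m,B)$ for
$m,\hat m\in\Z^n$, one for each label $t\in\T$. The product of two morphisms has
the label $t_2+t_1-\hat a_2m_1-\low{m_1}{B_2}{a_1}$, and the associator has the
label $-\low{a_2}{B_3}{a_1}$.
\end{definition}

\subsection{Non-abelian cohomology}

Let $\Gamma$ be one of the two 2-groups, and let $\{U_i\}$ be an open cover of a
smooth manifold $X$. An indexed symbol denotes a smooth family over the
corresponding intersection of open sets; in particular, its discrete components
are locally constant. Following \cite[Section A.3]{NW}, a
\emph{$\Gamma$-cocycle} $(g,\gamma)$ consists of objects $g_{ij}$ and morphisms
$\gamma_{ijk}:g_{jk}g_{ij}\to g_{ik}$, normalized by $g_{ii}=1$ and
$\gamma_{iij}=\gamma_{ijj}=\id$, such that
\begin{equation}
\label{eq:C}
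\gamma_{ikl}\circ(\id_{g_{kl}}\cdot\gamma_{ijk})\circ\lambda
=\gamma_{ijl}\circ(\gamma_{jkl}\cdot\id_{g_{ij}}).
\end{equation}
An \emph{equivalence} $(h,\epsilon)$ from $(g,\gamma)$ to $(g',\gamma')$ consists
of objects $h_i$ and morphisms $\epsilon_{ij}:h_jg_{ij}\to g'_{ij}h_i$,
normalized by $\epsilon_{ii}=\id$, such that
\begin{equation}
\label{eq:E}
(\gamma'_{ijk}\cdot\id_{h_i})\circ\lambda^{-1}\circ
(\id_{g'_{jk}}\cdot\epsilon_{ij})\circ\lambda\circ
(\epsilon_{jk}\cdot\id_{g_{ij}})
=\epsilon_{ik}\circ(\id_{h_k}\cdot\gamma_{ijk})\circ\lambda .
\end{equation}
The set $\h^1(X,\Gamma)$ consists of the cocycles on all open covers, modulo
equivalence on a common refinement.

\subsection{The left leg}

\begin{definition}[{\cite[Sections 4.2, A.2 and A.5]{NW}}]
The \emph{left leg} $\ell:\TD\to\TB$ sends an object $(a,\hat a,B)$ to $(a,B)$.
It sends the morphism $(a,\hat a,B)\to(a+m,\hat a+\hat m,B)$ with label $t$ to
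the morphism $(a,B)\to(a+m,B)$ with label
\begin{equation}
\label{eq:leg}
\tau(c)=t+\hat m(c-a).
\end{equation}
Its \emph{multiplicator} $\chi(g_2,g_1):\ell(g_2g_1)\to\ell(g_2)\ell(g_1)$ is the
automorphism with constant label $\hat a_2a_1$.
\end{definition}

The functor $\ell$ is faithful, because $t=\tau(a)$. For morphisms
$\gamma_{ijk}:g_{jk}g_{ij}\to g_{ik}$ and
$\epsilon_{ij}:h_jg_{ij}\to g'_{ij}h_i$ of $\TD$ we put
\begin{equation}
\label{eq:L}
L\gamma_{ijk}:=\ell(\gamma_{ijk})\circ\chi(g_{jk},g_{ij})^{-1},\qquad
L\epsilon_{ij}:=\chi(g'_{ij},h_i)\circ\ell(\epsilon_{ij})\circ
\chi(h_j,g_{ij})^{-1}.
\end{equation}
The next lemma is a formal property of faithful monoidal functors; its proof is
in Appendix~\ref{sec:app}.

\begin{lemma}
\label{lem:faithful}
Consider smooth families of objects and morphisms of $\TD$, with sources and
targets as above and with $g_{ii}=1$.
\begin{enumerate}[(a)]
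\item The pair $(g,\gamma)$ is a cocycle if and only if $(\ell g,L\gamma)$ is
one.
\item The pair $(h,\epsilon)$ is an equivalence from a cocycle $(g,\gamma)$ to a
cocycle $(g',\gamma')$ if and only if $(\ell h,L\epsilon)$ is an equivalence from
$(\ell g,L\gamma)$ to $(\ell g',L\gamma')$.
\end{enumerate}
\end{lemma}

In particular, $(g,\gamma)\mapsto(\ell g,L\gamma)$ defines a map $\ell_*$ in
cohomology. It is the subject of the main theorem of \cite[Section 4.2]{NW},
which we prove in Section~\ref{sec:proof}.

\begin{theorem}[Nikolaus--Waldorf]
\label{th:main}
For every smooth manifold $X$ and every $n\geq1$, the map
\begin{equation*}
\ell_*:\h^1(X,\TD)\to\h^1(X,\TB)
\end{equation*}
is bijective.
\end{theorem}

\begin{remark}
The source of $\ell_*$ is by definition the set of isomorphism classes of
half-geometric T-duality correspondences. The target is identified in
\cite[Section 2.3]{NW} with the set of isomorphism classes of $F_1$
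T-backgrounds, and this is how a left leg is regarded as a T-background. In that
language the theorem says that each $F_1$ T-background occurs as a left leg, and
determines the correspondence up to isomorphism. The identification plays no role
in the proof.
\end{remark}

\section{Lifting along the left leg}
\label{sec:lifting}

We first determine the obstruction to lifting a single morphism along $\ell$.
Then we show how to remove it for cocycles and for equivalences.

\subsection{The defect of a morphism}

We identify $v\in\R^n$ with the translation invariant form $\sum_pv_p\,\dd c_p$
in the space $\Cl$ of real closed 1-forms.

\begin{definition}
Let $g=(a,\hat a,B)$ and $g'=(a',\hat a',B)$ be objects of $\TD$, and let
$\gamma:\ell g\to\ell g'$ be a morphism of $\TB$ with label $\tau$. The
\emph{defect} of $\gamma$ with respect to the lifts $g$ and $g'$ is
\begin{equation*}
\Delta(\gamma):=\dd\tau+\hat a-\hat a'\in\Cl .
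\end{equation*}
\end{definition}

A product of objects will always be lifted to the product of the chosen lifts.
Identities, associators and multiplicators then have defect zero, since their
labels are constant and their sources and targets have the same lift.

\begin{lemma}
\label{lem:defect}
The defect has the following properties.
\begin{enumerate}[(a)]
\item For $\gamma:\ell g\to\ell g'$ and $\gamma':\ell g'\to\ell g''$, and for
$\gamma_r:\ell g_r\to\ell g_r'$, we have
\begin{equation*}
\Delta(\gamma'\circ\gamma)=\Delta(\gamma')+\Delta(\gamma),\qquad
\Delta(\gamma_2\cdot\gamma_1)=\Delta(\gamma_2)+\lw{a_2}{\Delta(\gamma_1)}.
\end{equation*}
\item A smooth family $\gamma:\ell g\to\ell g'$ has defect zero if and only if
$\gamma=\ell(\phi)$ for a smooth family $\phi:g\to g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first formula holds because labels add. By \eqref{eq:prodTB}, the label
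of $\gamma_2\cdot\gamma_1$ has the derivative
$\dd\tau_2+\lw{a_2}{\dd\tau_1}+B_2m_1$. By \eqref{eq:prodTD}, the middle entry of
$g_2g_1$ minus that of $g_2'g_1'$ is
$(\hat a_2-\hat a_2')+(\hat a_1-\hat a_1')-B_2m_1$. Adding the two gives the
second formula.

(b) The label \eqref{eq:leg} has the derivative $\hat m=\hat a'-\hat a$, so
$\ell(\phi)$ has defect zero. Conversely, suppose that $\dd\tau$ equals
$\hat m:=\hat a'-\hat a$. The periods of $\dd\tau$ are integers, hence
$\hat m\in\Z^n$ and $\tau(c)=\tau(a)+\hat m(c-a)$. We let $\phi:g\to g'$ be the
morphism with label $\tau(a)$. In a smooth family this label is smooth and
$\hat m$ is locally constant.
\end{proof}

Part (b) also holds with $L$ in place of $\ell$, because the multiplicators in
\eqref{eq:L} have defect zero.

\subsection{Twisted \v Cech cochains}

The functions $a_{ij}$ of a $\TB$-cocycle satisfy $a_{ii}=0$ and
$a_{ik}\equiv a_{jk}+a_{ij}$ modulo $\Z^n$. They twist the \v Cech differential
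on smooth cochains with values in $\Fun$ or in $\Cl$:
\begin{align*}
(\delta\sigma)_{ij}&=\sigma_j-\lw{a_{ij}}{\sigma_i},\\
(\delta\sigma)_{ijk}&=\sigma_{jk}-\sigma_{ik}+\lw{a_{jk}}{\sigma_{ij}},\\
(\delta\sigma)_{ijkl}&=\sigma_{jkl}-\sigma_{ikl}+\sigma_{ijl}
-\lw{a_{kl}}{\sigma_{ijk}}.
\end{align*}
We have $\delta\dd=\dd\delta$, and $\delta\delta=0$ since $\Z^n$ acts trivially.

\begin{lemma}
\label{lem:cech}
Let $q\in\{1,2\}$, and let $\omega$ be an $\Cl$-valued $q$-cochain with
$\delta\omega=0$. Then there are $(q-1)$-cochains $v$ and $u$, with values in
$\R^n$ and $\Fun$ respectively, such that
\begin{equation*}
\omega+\delta(v+\dd u)=0 .
\end{equation*}
If $q=2$ and all $\omega_{ijj}$ vanish, one can achieve $v_{jj}=0$ and
$u_{jj}=0$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\{\psi_s\}$ subordinate to the cover, and put
\begin{equation*}
\theta_{i_1\dots i_q}:=-\sum_s\psi_s\,\omega_{si_1\dots i_q},
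\end{equation*}
each summand being extended by zero. These forms are closed, because $\psi_s$
does not depend on $c$. Multiplying $(\delta\omega)_{si_0\dots i_q}=0$ by
$\psi_s$ and summing over $s$ gives $\omega+\delta\theta=0$. Let $v$ be the
vector of periods of $\theta$ along the $n$ coordinate circles. Then
$u(c):=\int_0^c(\theta-v)$ does not depend on the path, and $\theta=v+\dd u$; we
read $u$ modulo $\Z$. Both $v$ and $u$ are smooth, and they vanish where $\theta$
does.
\end{proof}

We write $\gamma+\sigma$ for the morphism of $\TB$ obtained by adding
$\sigma\in\Fun$ to the label of $\gamma$. As for abelian cocycles, we are free to
add coboundaries.

\begin{lemma}
\label{lem:shift}
Let $(g,\gamma)$ be a $\TB$-cocycle, and let $u$ be a $\Fun$-valued cochain.
\begin{enumerate}[(a)]
\item If $u$ has degree one and $u_{ii}=0$, then $(g,\gamma+\delta u)$ is a
cocycle equivalent to $(g,\gamma)$.
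\item If $u$ has degree zero and $(h,\epsilon)$ is an equivalence from
$(g,\gamma)$ to $(g',\gamma')$, then so is $(h,\epsilon+\delta u)$, where
$\delta$ is twisted by $a'_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:prodTB} we have
$(\gamma_2+\sigma_2)\cdot(\gamma_1+\sigma_1)
=\gamma_2\cdot\gamma_1+\sigma_2+\lw{a_2}{\sigma_1}$.
Thus adding a cochain $\sigma$ to $\gamma$ in \eqref{eq:C}, or to $\epsilon$ in
\eqref{eq:E}, changes the difference of the labels of the two sides by
$\pm\delta\sigma$. This is zero for $\sigma=\delta u$. The normalizations persist
because $\delta u$ vanishes when two adjacent indices agree. Finally, for $g'=g$,
$h_i=1$ and $\epsilon_{ij}=\id-u_{ij}$, equation \eqref{eq:E} reads
$\gamma'=\gamma+\delta u$. This gives the equivalence in (a).
\end{proof}

\subsection{Proof of the theorem}
\label{sec:proof}

\paragraph{Step 1: Surjectivity.}
Let $(g,\gamma)$ be a $\TB$-cocycle, with $g_{ij}=(a_{ij},B_{ij})$. Let
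$\omega_{ijk}$ be the defect of $\gamma_{ijk}$ with respect to the lifts
$(a_{ij},0,B_{ij})$; note that $\omega_{ijj}=0$. Applying $\Delta$ to
\eqref{eq:C} gives, by Lemma~\ref{lem:defect}(a),
\begin{equation*}
\omega_{ikl}+\lw{a_{kl}}{\omega_{ijk}}=\omega_{ijl}+\omega_{jkl},
\end{equation*}
that is, $\delta\omega=0$. Choose $v$ and $u$ by Lemma~\ref{lem:cech}, with
$v_{ii}=0$ and $u_{ii}=0$. Passing to the lifts
$\tilde g_{ij}:=(a_{ij},v_{ij},B_{ij})$ adds
$v_{jk}+v_{ij}-v_{ik}=(\delta v)_{ijk}$ to the defect. With respect to these
lifts we therefore have
\begin{equation*}
\Delta(\gamma+\delta u)=\omega+\delta(v+\dd u)=0 .
\end{equation*}
By Lemma~\ref{lem:defect}(b) there are morphisms
$\tilde\gamma_{ijk}:\tilde g_{jk}\tilde g_{ij}\to\tilde g_{ik}$ with
$L\tilde\gamma=\gamma+\delta u$. Now $(\ell\tilde g,L\tilde\gamma)$ is a cocycle
equivalent to $(g,\gamma)$, by Lemma~\ref{lem:shift}(a). Hence
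$(\tilde g,\tilde\gamma)$ is a cocycle by Lemma~\ref{lem:faithful}(a), and
$\ell_*$ maps its class to that of $(g,\gamma)$.

\paragraph{Step 2: Injectivity.}
Let $(g,\gamma)$ and $(g',\gamma')$ be $\TD$-cocycles whose classes have the same
image. On a common refinement there is an equivalence $(h,\epsilon)$ from
$(\ell g,L\gamma)$ to $(\ell g',L\gamma')$, say with $h_i=(p_i,C_i)$. Let
$\omega_{ij}$ be the defect of $\epsilon_{ij}$ with respect to the lifts
$g_{ij}$, $g'_{ij}$ and $(p_i,0,C_i)$. Since $L\gamma$ and $L\gamma'$ have defect
zero, applying $\Delta$ to \eqref{eq:E} gives
\begin{equation*}
\lw{a'_{jk}}{\omega_{ij}}+\omega_{jk}=\omega_{ik},
\end{equation*}
that is, $\delta\omega=0$ for the differential twisted by $a'_{ij}$. Choose $v$
and $u$ by Lemma~\ref{lem:cech}. Passing to the lifts
$\tilde h_i:=(p_i,v_i,C_i)$ adds $v_j-v_i=(\delta v)_{ij}$ to the defect, so that
\begin{equation*}
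\Delta(\epsilon+\delta u)=\omega+\delta(v+\dd u)=0 .
\end{equation*}
By Lemma~\ref{lem:defect}(b) there are morphisms
$\tilde\epsilon_{ij}:\tilde h_jg_{ij}\to g'_{ij}\tilde h_i$ with
$L\tilde\epsilon=\epsilon+\delta u$. Now $(\ell\tilde h,L\tilde\epsilon)$ is an
equivalence by Lemma~\ref{lem:shift}(b). Hence $(\tilde h,\tilde\epsilon)$ is an
equivalence from $(g,\gamma)$ to $(g',\gamma')$ by Lemma~\ref{lem:faithful}(b).
This proves Theorem~\ref{th:main}. \qed

\subsection{Remarks about the proof}

\begin{remark}
Both lifts are constructed on the cover on which the given data live. Thus
$\ell_*$ is already bijective for cocycles and equivalences on any fixed open
cover. The inverse is explicit. If $\tau_{ijk}$ is the label of $\gamma_{ijk}$
and $\hat m_{ijk}\in\Z^n$ is its vector of winding numbers, then the cocycle of
Step~1 has
\begin{equation*}
\hat a_{ij}=-\sum_s\psi_s\,(\hat m_{sij}+B_{ij}a_{si}),\qquad
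t_{ijk}=(\tau+\delta u)_{ijk}(a_{ik})+\hat a_{jk}a_{ij}.
\end{equation*}
\end{remark}

\begin{remark}
The matrices $B_{ij}$ and $C_i$ are never changed, so the proof remains valid if
$\so$ is replaced by a subgroup. The trivial subgroup gives the bijection
$\h^1(X,\mathbb{TD})\cong\h^1(X,\mathbb{TB}^{\mathrm{F2}})$ of
\cite[Section 3.4]{NW}, which concerns ordinary T-duality.
\end{remark}

\appendix

\section{The left leg as a homomorphism of Lie 2-groups}
\label{sec:app}

In \cite{NW} the homomorphism property of $\ell$ is derived from the theory of
crossed intertwiners. We check it directly, so that nothing above depends on that
theory. Formula \eqref{eq:leg} defines a smooth functor, because it is additive
in $(t,\hat m)$ and depends on $a$ only modulo $\Z^n$. The remaining axioms are
the following.

\begin{lemma}
For objects $g_r$ and morphisms $\phi_r:g_r\to g_r'$ of $\TD$ we have
\begin{align}
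\label{eq:nat}
\chi(g_2',g_1')\circ\ell(\phi_2\cdot\phi_1)
&=(\ell\phi_2\cdot\ell\phi_1)\circ\chi(g_2,g_1),\\
\label{eq:ass}
\lambda\circ(\chi(g_3,g_2)\cdot\id)\circ\chi(g_3g_2,g_1)
&=(\id\cdot\chi(g_2,g_1))\circ\chi(g_3,g_2g_1)\circ\ell(\lambda).
\end{align}
\end{lemma}

\begin{proof}
Apart from the common summand $t_2+t_1+\hat m_1(c-a_2-a_1)$, the labels of the
two sides of \eqref{eq:nat} are
\begin{gather*}
(\hat a_2+\hat m_2)(a_1+m_1)-\hat a_2m_1-\low{m_1}{B_2}{a_1}
+(\hat m_2+B_2m_1)(c-a_2-a_1),\\
(\hat m_2+B_2m_1)(c-a_2)-\low{a_1}{B_2}{m_1}+\hat a_2a_1 .
\end{gather*}
By \eqref{eq:skew} they differ by the integer $\hat m_2m_1$, so they agree in
$\T$. The labels of the two sides of \eqref{eq:ass} are
\begin{gather*}
-\low{a_1}{B_3}{a_2}+\hat a_3a_2+(\hat a_3+\hat a_2+B_3a_2)a_1,\\
\hat a_2a_1+\hat a_3(a_2+a_1)-\low{a_2}{B_3}{a_1},
\end{gather*}
and these agree by \eqref{eq:skew}.
\end{proof}

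\begin{proof}[Proof of Lemma~\ref{lem:faithful}]
For a bracketed product $w$ of objects of $\TD$, define $\chi_w$ recursively: it
is the identity if $w$ has one factor, and
$\chi_{w_2w_1}:=(\chi_{w_2}\cdot\chi_{w_1})\circ\chi(w_2,w_1)$. For
$\phi:w\to w'$ put $L\phi:=\chi_{w'}\circ\ell(\phi)\circ\chi_w^{-1}$, which
extends \eqref{eq:L}. Then $L$ preserves identities and composition. It preserves
products by \eqref{eq:nat}, and the associator of three factors by
\eqref{eq:ass}. So $L$ takes each side of \eqref{eq:C} and \eqref{eq:E} to the
same side of the equation for the image data. The two sides are parallel
morphisms and $\ell$ is faithful, so they are equal if and only if their images
are. The same applies to the normalizations of $\gamma$ and $\epsilon$, since
$\chi(g,1)=\chi(1,g)=\id$.
\end{proof}

\end{document}
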